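\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\title{Quantum strong cosmic censorship for the free scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Test}{C^{\infty}_0}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\maketitle

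\begin{abstract}
We prove that the free scalar quantum field is singular at every point of the
Cauchy horizon of a subextremal Kerr-Newman or Kerr-Newman-de Sitter black
hole, in every state which is Hadamard at the event horizon. The result holds
for all black hole parameters and all masses of the field, and it needs no
assumption on the exterior region. The point-split energy flux grows at least
like $V^{-2}$ in the Kruskal coordinate $V$, with a state independent constant.
We also show that no state is locally normal at both horizons. The proof
compares the scaling limits of a state at the two horizons with the commutator
between them.
\end{abstract}

\section{Introduction}

Quantum fields inside black holes are of interest because of their bearing on
determinism. The interior of a charged or rotating black hole ends at a Cauchy
horizon, beyond which the metric has many smooth continuations. Penrose's strong
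cosmic censorship conjecture asserts that perturbations turn this horizon into a
singularity. For classical fields this is in doubt when the cosmological
constant is positive: the regularity theorem of \cite{HV} and the numerical work
\cite{CCDHJ} indicate that smooth perturbations of some charged black holes
reach the horizon with finite energy. It has long been expected that quantum
fields become singular there in any case \cite{BD,Hiscock,MP}. In this paper we
prove this for the free scalar field on all subextremal Kerr-Newman spacetimes
with cosmological constant $\Lambda\ge0$ which have a Cauchy horizon. These
include the Kerr and Reissner-Nordstr\"om spacetimes and their de Sitter
versions.

The closest earlier result is due to Hollands, Wald and Zahn \cite{HWZ} and was
extended by Hintz and Klein \cite{HK}. For $\Lambda>0$, and under hypotheses on
the quasinormal modes of the exterior, the expected energy flux in a Hadamard
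state is $CV^{-2}$ plus milder terms, where $V=0$ is the Cauchy horizon and $C$
does not depend on the state. The coefficient $C$ is a sum over scattering data,
and the evidence that it is non-zero is mainly numerical \cite{HKZ,KSCH}. For
$\Lambda=0$ there are numerical results in particular states \cite{ZLO,ZCOO}.
The computed coefficients change sign as the parameters or the latitude vary, so
they cannot detect a singularity in all cases. Nor does a singularity of this
strength follow from the mere presence of an inner horizon, because it is absent
for the three dimensional BTZ black hole \cite{DRS}. The theorem of Kay,
Radzikowski and Wald \cite{KRW} concerns compactly generated horizons and does
not apply here. We know of no earlier proof that the singularity occurs for all
parameters, in all states and at all points.

We show that if a state is Hadamard near one cross-section of the event horizon,
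then near any point of the Cauchy horizon its two-point distribution differs
from every Hadamard one by a kernel $W$ which is not even continuous up to the
horizon. The point-split flux $\partial_V\partial_{V'}W$ is at least of order
$V^{-2}$ at every small scale (Theorem \ref{thm_main}). Furthermore, no state is
locally normal at both horizons (Theorem \ref{thm_normal}). The argument takes
place inside the black hole, so it needs no mode stability, no decay at infinity
and no symmetry of the state.

The method comes from the treatment of Hadamard states in Sanders' paper on the
locally covariant Dirac field \cite{Sanders}, which builds on \cite{SV,SVW}.
There the Hadamard condition is a one-sided bound on the wave front set of a
Hilbert-space-valued distribution. Such a bound passes to scaling limits, and
the (anti-)commutator supplies the remaining information. We scale towards a
horizon instead of a point, and we do so at both horizons at once. Each limit
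produces an operator which annihilates the state up to a Boltzmann factor. By
positivity the commutator of two such operators must be small. This commutator
is a classical reflection coefficient, and we prove that it is too large.

Section \ref{sec_math} describes the geometry. In section \ref{sec_class} we
introduce wave packets along the two horizons, compute the limit of their
commutator and state the lower bound on the reflection coefficient. Section
\ref{sec_quant} deals with the quantum field: subsection \ref{ssec_Had} recalls
Hadamard states, subsection \ref{ssec_scale} finds their scaling limits and
subsection \ref{ssec_main} contains the main theorems. After the conclusions,
appendix \ref{app_strip} studies the tortoise coordinate in the complex domain
and appendix \ref{app_proof} uses it to prove the lower bound.

For wave equations on globally hyperbolic spacetimes we refer to \cite{BGP} and
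for local covariance to \cite{BFV}. The separation of variables is Carter's
\cite{Carter}, and the asymptotic methods of the appendices are of the kind
explained in \cite{Olver}.

\section{Mathematical preliminaries}\label{sec_math}

This section fixes our notation for the black hole interior and for its
extensions across the two horizons. The signature is $(-+++)$. The letters $c,C$
denote positive constants which may change from line to line, and
$\hat q(\sigma):=\int q(x)e^{i\sigma x}dx$.

\subsection{The black hole interior}

Let $\Lambda\ge0$, $M>0$ and $a,Q\in\R$ with $a^2+Q^2>0$, and set
\[
\Delta:=(r^2+a^2)\left(1-\tfrac{\Lambda}{3}r^2\right)-2Mr+Q^2,\quad
\Delta_\theta:=1+\tfrac{\Lambda}{3}a^2\cos^2\theta,\quad
\rho^2:=r^2+a^2\cos^2\theta.
\]
We assume throughout that the parameters are \emph{subextremal}. This means that
$\Delta$ has roots $0<r_-<r_+$ if $\Lambda=0$, and $r_n<0<r_-<r_+<r_c$ if
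$\Lambda>0$. The \emph{interior} is $B:=\R_t\times(r_-,r_+)\times S^2$ with the
metric\footnote{The factor $\Xi:=1+\Lambda a^2/3$ which usually appears in this
metric has been absorbed in $t$ and $\varphi$. Thus $\varphi$ has period
$2\pi/\Xi$ and azimuthal numbers $m$ lie in $\Xi\Z$.}
\[
g=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\varphi)^2
+\frac{\Delta_\theta\sin^2\theta}{\rho^2}(a\,dt-(r^2+a^2)d\varphi)^2
+\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2.
\]
On $B$ we have $\Delta<0$, and $r$ decreases towards the future. The level sets
of $r$ are Cauchy surfaces. The volume element is $\rho^2dt\,dr\,d\Omega$, where
$d\Omega:=\sin\theta\,d\theta\,d\varphi$. We write
\[
A_\pm:=r_\pm^2+a^2,\quad \Omega_\pm:=\frac{a}{A_\pm},\quad
\kappa_\pm:=\frac{|\Delta'(r_\pm)|}{2A_\pm},\quad
r_*:=\int\frac{r^2+a^2}{\Delta}dr,
\]
so that $r_*\to\mp\infty$ as $r\to r_\pm$.

\subsection{The two horizons}

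For each sign we define
\[
v_\pm:=\pm t+r_*,\qquad \varphi_\pm:=\varphi-\Omega_\pm t,\qquad
U_\pm:=\pm e^{-\kappa_\pm(t\mp r_*)},
\]
and we drop the subscript when only one sign is involved. In the coordinates
$(v_\pm,r,\theta,\varphi_\pm)$ the volume element is $\rho^2dv\,dr\,d\Omega$ and
\begin{equation}\label{eq_inverse}
\rho^2g^{-1}=\Delta\,\partial_r^2+2(r^2+a^2)\,\partial_r\partial_v+\ldots,
\end{equation}
where the omitted terms contain no $\partial_r$ and are smooth across $r=r_\pm$.
We therefore let $r$ range somewhat beyond $r_\pm$ in this chart. The
hypersurface $r=r_+$ of the first chart is the \emph{event horizon}, and the
hypersurface $r=r_-$ of the second is the \emph{Cauchy horizon}. Their
\emph{generators} are the integral curves of $\partial_v$. The function $U_\pm$
is a smooth positive multiple of $r_\pm-r$ and can replace $r$ as a coordinate.
At the Cauchy horizon we also use the customary name $V:=U_-$.

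We do not want to prefer the analytic continuation of the metric.
\begin{definition}
A \emph{horizon neighbourhood} is an open subset $O$ of one of the two charts,
with a smooth globally hyperbolic metric that agrees with $g$ on $O\cap B$, time
orientation included. We require that $O\cap B$ is causally convex in $O$ and in
$B$, and that the intersection of $O$ with each generator is connected or empty.
\end{definition}
Any smooth continuation of $g$ near a point of a horizon contains arbitrarily
small horizon neighbourhoods of that point. Indeed, $d(v-r)$ is timelike on $B$
and on the horizon, so the union of $B$ with a small coordinate box around the
point is strongly causal.

\begin{lemma}\label{lem_U}
In a horizon neighbourhood we have, locally uniformly,
\[
g^{-1}(dU,dU)=O(U^2),\qquad \Box U=O(U),\qquad
\nabla U=A\rho^{-2}(\partial_rU)\,\partial_v+O(U).
\]
On the horizon, $dU$ is positive on future pointing timelike vectors and
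$\partial_v$ is future pointing.
\end{lemma}
\begin{proof*}
All smooth continuations have the same Taylor series at $U=0$, so we may use
(\ref{eq_inverse}). With $k:=\pm\kappa_\pm$ we have $\partial_vU=-kU$ and
$\Delta\partial_rU=2k(r^2+a^2)U$, which gives the first and third formula. At
$U=0$ we find $\rho^2\Box U=(\Delta'(r_\pm)-2kA)\partial_rU=0$. Finally, $dU$ is
a positive multiple of $-dr$ on the horizon. Hence $\nabla U$ is past pointing
there and $\partial_v$ is future pointing.
\end{proof*}

\section{The classical scalar field}\label{sec_class}

We now consider the operator $P:=\Box-\mu^2$ with $\mu\ge0$.\footnote{The scalar
curvature of $B$ is $4\Lambda$, so conformal coupling is included.} On a
globally hyperbolic spacetime it has retarded and advanced fundamental
solutions. We set $E:=E^{\mathrm{ret}}-E^{\mathrm{adv}}$ and
$E(f,f'):=\int f\,Ef'\,\dvol$. This form is unchanged by restriction to a
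causally convex open subset. In this section the spacetime is $B$.

\subsection{Separation of variables}

Let $\Pi_m$ project $L^2(S^2,d\Omega)$ onto the functions proportional to
$e^{im\varphi}$. For $\sigma\in\R$ the operator
\[
L_{\sigma}:=-\frac{1}{\sin\theta}\partial_\theta\Delta_\theta\sin\theta\,
\partial_\theta+\frac{(a\sigma\sin^2\theta-m)^2}{\Delta_\theta\sin^2\theta}
+\mu^2a^2\cos^2\theta
\]
on the range of $\Pi_m$ is the restriction of an elliptic operator on $S^2$. It
is self-adjoint and non-negative with compact resolvent, and $L_\sigma-L_0$ is a
polynomial in $\sigma$ with bounded coefficients. If $L_\sigma S=\lambda S$,
then $e^{-i\sigma t}S\,R(r)$ lies in the kernel of $P$ when
\begin{equation}\label{eq_radial}
(\Delta R')'+\left(\frac{K^2}{\Delta}-\mu^2r^2\right)R=\lambda R,\qquad
K:=(r^2+a^2)\sigma-am.
\end{equation}
The Wronskian $[R,\tilde R]:=\Delta(R\tilde R'-R'\tilde R)$ of two solutions is
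constant. Put $\sigma_\pm:=\sigma-m\Omega_\pm$, so that
$K(r_\pm)=A_\pm\sigma_\pm$. The method of Frobenius gives unique solutions
$R_\pm$ for which $e^{i\sigma_\pm r_*}R_\pm$ is analytic in $r$ at $r_\pm$ with
value $1$. They depend continuously on $(\sigma,\lambda)$ and satisfy
$[R_\pm,\overline{R_\pm}]=2iA_\pm\sigma_\pm$. Suppressing $m$, we define
\[
w(\sigma,\lambda):=[R_+,R_-].
\]

\begin{lemma}\label{lem_energy}
Fix $m$ and $r_0\in(r_-,r_+)$ and write $|R|_0:=|R(r_0)|+|R'(r_0)|$. There is a
$C$ such that for all $\sigma\in\R$, all $\lambda\ge0$ and all solutions of
(\ref{eq_radial})
\[
|\sigma_\pm R|+|\partial_{r_*}R|+|\Delta|^{1/2}|R|\le
C(1+\sigma^2+\lambda)^{1/2}|R|_0
\]
between $r_0$ and $r_\pm$. Moreover,
$|w(\sigma,\lambda)|\le C(1+\sigma^2+\lambda)$.
\end{lemma}
\begin{proof*}
Let $e:=|\Delta|(1+\lambda+\mu^2r^2)$ and
$\mathcal{E}:=|\Delta R'|^2+(K^2+e)|R|^2$. Equation (\ref{eq_radial}) gives
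\[
\mathcal{E}'=(2KK'+e')|R|^2+2|\Delta|\,\re(\overline{R}R').
\]
As $m$ is fixed, $|K'|=2r|\sigma|\le C(1+|K|)$. Between $r_0$ and $r_\pm$ we
also have $\pm e'\le Ce$. Hence $\pm\mathcal{E}'\le C|\Delta|^{-1/2}\mathcal{E}$
there, and so $\mathcal{E}\le C\mathcal{E}(r_0)$. On the same interval
$|K(r_\pm)|\le C(|K|+|\Delta|)$, and the first estimate follows. Letting
$r\to r_\pm$ we deduce $|[R_\pm,R]|\le C(1+\sigma^2+\lambda)^{1/2}|R|_0$ for
every solution $R$. Therefore $|R_\pm|_0\le C(1+\sigma^2+\lambda)^{1/2}$, which
gives the bound on $w$.
\end{proof*}

\subsection{Wave packets along the horizons}

A wave packet that is translated to late times is squeezed against a horizon.
This observation underlies the classical blue-shift results of \cite{DSR}; see
also \cite{KSR} for scattering in the interior. We will use it in the following
form.
\begin{definition}
Let $q_\pm\in\Test(\R)$ and $Y_\pm\in C^\infty(S^2)$. Let $\chi_\pm$ be a smooth
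function on $\R$ which increases from $0$ to $1$, with $\supp\chi_\pm'$ a
compact interval. The \emph{packet} with these data is the family
\[
f^\pm_s:=2A_\pm\rho^{-2}\chi_\pm'(v_\pm)\,Y_\pm(\theta,\varphi_\pm)\,
\partial_r\big(q_\pm(t\mp r_*-s)\big)\in\Test(B),\qquad s\in\R,
\]
where $\partial_r$ is taken at fixed $v_\pm$. Its \emph{base} is the subset
$\supp\chi_\pm'\times\supp Y_\pm$ of the horizon $r=r_\pm$.
\end{definition}
Define $F\in\Test(\R\setminus\{0\})$ by $F(\pm e^{-\kappa_\pm x}):=q_\pm(x)$,
with $F=0$ on the other half-line, and put $\epsilon:=e^{-\kappa_\pm s}$. Then
$q_\pm(t\mp r_*-s)=F(U/\epsilon)$. As measures,
\begin{align}
f_s^\pm\,\dvol&=-2A\,\chi'(v)\,Y\,\partial_U\big(F(U/\epsilon)\big)\,
dU\,dv\,d\Omega\label{eq_measure1}\\
&=\pm4A\,\chi'(\pm t+r_*)\,q'(t\mp r_*-s)\,Y\,dt\,dr_*\,d\Omega.
\label{eq_measure2}
\end{align}
As $s\to\infty$ the supports shrink to the base. By (\ref{eq_measure1}) the
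measures have bounded total variation and vanishing integrals over $U$. They
therefore tend to zero on every function which is continuous up to the horizon.

\begin{proposition}\label{prop_comm}
If $\Pi_mY_+=Y_+$, then
\[
\lim_{s\to\infty}\big|E(\overline{f^+_s},f^-_s)\big|=\ell:=
\left|\int\overline{\hat q_+(\sigma_+)}\,\hat q_-(\sigma_-)\,
\langle Y_+,w(\sigma,L_\sigma)\Pi_mY_-\rangle\frac{d\sigma}{2\pi}\right|.
\]
The inner product is a continuous and polynomially bounded function of $\sigma$.
\end{proposition}
\begin{proof*}
For each $\sigma$ let $S_j$ be an orthonormal eigenbasis of $L_\sigma$, with
eigenvalues $\lambda_j$. For $f\in\Test(B)$ the solution $Ef$ has compact
support on each level set of $r$, and
$Z_j[f]:=\int e^{i\sigma t}\overline{S_j}\,Ef\,dt\,d\Omega$ solves
(\ref{eq_radial}) with $\lambda=\lambda_j$. Green's identity for
$E^{\mathrm{ret}}f$ shows that
\[
[Z_j[f],R]=\int f\,e^{i\sigma t}\,\overline{S_j}\,R\ \dvol
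\]
for every solution $R$ of the same equation. Writing $Z_j^\pm:=Z_j[f_s^\pm]$, we
obtain from Parseval's formula
\begin{equation}\label{eq_parseval}
E(\overline{f^+_s},f^-_s)=\int\sum_j\big[\overline{Z_j^+},Z_j^-\big]
\frac{d\sigma}{2\pi}.
\end{equation}
By (\ref{eq_measure2}) and a partial integration,
\begin{align*}
[Z_j^\pm,R]&=\pm4A_\pm\langle S_j,Y_\pm\rangle\int\chi_\pm'(\pm t+r_*)\,
q_\pm'(t\mp r_*-s)\,e^{i\sigma_\pm t}R\ dt\,dr_*\\
&=\mp2A_\pm\langle S_j,Y_\pm\rangle\int\chi_\pm'(\pm t+r_*)\,
q_\pm(t\mp r_*-s)\,e^{i\sigma_\pm t}(i\sigma_\pm R\mp\partial_{r_*}R)\,dt\,dr_*.
\end{align*}
Here $r_*$ stays within a bounded distance of $\mp s/2$. In the second line the
integral over $t$ decreases rapidly in $\sigma$, uniformly in $s$ and $r_*$.
Lemma \ref{lem_energy} therefore gives
\[
|Z_j^\pm|_0\le C_n(1+|\sigma|)^{-n}(1+\lambda_j)^{1/2}|\langle S_j,Y_\pm\rangle|
\]
for all $n$ and all large $s$. Since
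$\sum_j(1+\lambda_j)|\langle S_j,Y_+\rangle\langle S_j,Y_-\rangle|
\le\|(1+L_\sigma)Y_+\|\,\|Y_-\|\le C(1+\sigma^2)$,
dominated convergence applies to (\ref{eq_parseval}).

Now let $\sigma_\pm\ne0$ and insert $R=R_\pm$ and $R=\overline{R_\pm}$ in the
first line. In the limit these may be replaced by $e^{-i\sigma_\pm r_*}$ and
$e^{i\sigma_\pm r_*}$. The integrals then factorise in the variables $t+r_*$ and
$t-r_*$. Using $\int\chi_\pm'=1$ and $\int q_\pm'=0$ we find
\[
e^{-i\sigma_+s}Z_j^+\to\hat q_+(\sigma_+)\langle S_j,Y_+\rangle\overline{R_+},
\qquad
e^{-i\sigma_-s}Z_j^-\to\hat q_-(\sigma_-)\langle S_j,Y_-\rangle R_-.
\]
The phase $e^{i(\sigma_--\sigma_+)s}$ is independent of $\sigma$ and $j$, so the
formula follows. For the last claim we write $w=(1+\lambda)^2w_1$. By Lemma
\ref{lem_energy} the operator $w_1(\sigma,L_\sigma)$ is norm continuous and
polynomially bounded in $\sigma$, and $(1+L_\sigma)^2Y_+$ is a polynomial in
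$\sigma$.
\end{proof*}

\subsection{The size of the reflection coefficient}

When $\sigma_+$ and $\sigma_-$ are positive we define the \emph{reflection
coefficient} $\beta$ and the \emph{thermal bound} $\Theta$ by
\[
\beta(\sigma,\lambda):=\frac{w(\sigma,\lambda)}{2\sqrt{A_+A_-\sigma_+\sigma_-}},
\qquad
\Theta:=\frac{e^{-\pi\sigma_+/\kappa_+}+e^{-\pi\sigma_-/\kappa_-}}
{\sqrt{(1-e^{-2\pi\sigma_+/\kappa_+})(1-e^{-2\pi\sigma_-/\kappa_-})}}.
\]
We will see that a state which is regular at both horizons would force $\beta$
to be bounded by $\Theta$. The next theorem says that this bound fails, even
after localisation in the angles. Its proof is given in appendix
\ref{app_proof}.

\begin{theorem}\label{thm_reflect}
Let $\mathcal{U}\subset S^2$ be open and non-empty. If $a=0$, choose the polar
axis to pass through $\mathcal{U}$. Then there are $m$, $\sigma$ and
$Y\in\Test(\mathcal{U})$ such that $\sigma_\pm>0$ and
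\[
\|\beta(\sigma,L_\sigma)\Pi_mY\|>\Theta\,\|Y\|.
\]
\end{theorem}

\section{The quantum scalar field}\label{sec_quant}

With the classical commutator in hand we can ask which states are compatible
with it.

\subsection{Hadamard states}\label{ssec_Had}

A \emph{two-point distribution} on a globally hyperbolic spacetime is a
distributional bisolution $\omega_2$ of the field equation such that
\[
\omega_2(\overline f,f)\ge0,\qquad \omega_2(f,f')-\omega_2(f',f)=iE(f,f').
\]
Every state $\omega$ of the field $\Phi$ has one, namely
$\omega_2(f,f')=\omega(\Phi(f)\Phi(f'))$, and we do not assume that $\omega$ is
quasi-free. The Cauchy-Schwarz inequality implies
\begin{equation}\label{eq_CS}
|E(\overline f,f')|\le
\sqrt{\omega_2(\overline f,f)\,\omega_2(\overline{f'},f')}
+\sqrt{\omega_2(f,\overline f)\,\omega_2(f',\overline{f'})}.
\end{equation}
Positivity also allows us to write
$\omega_2(\overline f,f')=\langle\vv(f),\vv(f')\rangle$ for a distribution $\vv$
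with values in a Hilbert space.

Radzikowski \cite{Radzikowski} expressed the Hadamard condition in terms of the
wave front set of $\omega_2$. We use the equivalent condition on $\vv$, which is
due to \cite{SVW}, Proposition 6.1 (for the Dirac field see \cite{Sanders},
subsection 4.2).
\begin{definition}
A two-point distribution is \emph{Hadamard} if $WF(\vv)\subset\mathcal{N}^+$,
where $\mathcal{N}^+$ consists of the null covectors which are positive on
future pointing timelike vectors.
\end{definition}
We need two standard consequences. First, let $U$ be a coordinate and $k$ a test
function such that $-dU\notin\mathcal{N}^+$ on $\supp k$. Then
$\|\vv(ke^{-i\xi U})\|$ decreases rapidly as $\xi\to-\infty$. Second, a Hadamard
two-point distribution is smooth in one variable once it has been smeared in the
other.

The states that we consider need only be defined on a part of the interior. Let
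$N\subset B$ be open and causally convex. If $O$ is a horizon neighbourhood with
$O\cap B\subset N$, then local covariance lets us compare the theories on $N$
and on $O$ in the common region $O\cap B$.
\begin{definition}
A state $\omega$ on $N$ is \emph{Hadamard at the event horizon} if there is a
horizon neighbourhood $O_+$ of some sphere $\{r=r_+,\ v_+=\mathrm{const}\}$,
with $O_+\cap B\subset N$, such that $\omega_2$ agrees on $O_+\cap B$ with a
Hadamard two-point distribution on $O_+$.
\end{definition}
This holds for the restriction of any Hadamard state on the globally hyperbolic
spacetime formed by the exterior, the event horizon and $B$.

\subsection{The scaling limit at a horizon}\label{ssec_scale}

It is well known that Hadamard states look thermal in a scaling limit at a
Killing horizon \cite{HNS,FH,KW,MoP}. The usual derivations start from the
Hadamard series. We need the result for our packets and for any smooth
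continuation of the metric, so we give a proof. It adapts the Fourier argument
of \cite{Sanders}, Proposition A.2, by which a scaling limit has no spectrum in
the directions that are absent from the wave front set. We write
\[
n_\pm(\sigma):=\frac{\sigma}{e^{2\pi\sigma/\kappa_\pm}-1}.
\]

\begin{proposition}\label{prop_scale}
Let $H$ be a Hadamard two-point distribution on a horizon neighbourhood $O$
which contains the base of the packet $f_s^\pm$. Then
\begin{align*}
\lim_{s\to\infty}H(\overline{f_s^\pm},f_s^\pm)&=\nu_\pm:=
\frac{A_\pm}{\pi}\|Y_\pm\|^2\int n_\pm(\pm\sigma)|\hat q_\pm(\sigma)|^2d\sigma,\\
\lim_{s\to\infty}H(f_s^\pm,\overline{f_s^\pm})&=\nu_\pm':=
\frac{A_\pm}{\pi}\|Y_\pm\|^2\int n_\pm(\mp\sigma)|\hat q_\pm(\sigma)|^2d\sigma.
\end{align*}
\end{proposition}
\begin{proof*}
The second formula is the first one for the conjugate packet. To prove the
first, we choose a compact neighbourhood $X\subset O$ of the base and a cut-off
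function $\eta(U)$ which equals $1$ near $0$. For a smooth function $G$ with
$|G^{(j)}(x)|\le C_j(1+|x|)^{-1-j}$ for all $j$ we set
\[
f_\epsilon[G]:=2A\rho^{-2}\chi'(v)\,\eta(U)\,Y\,\partial_r\big(G(U/\epsilon)\big),
\qquad \psi_\epsilon:=\eta(U)\,G(U/\epsilon)\,Y.
\]
We take $\supp\eta$ so small that $f_\epsilon[G]$ is supported in the interior
of $X$. For small $\epsilon$ we have $f_s^\pm=f_\epsilon[F]$.

We first compute the commutator in $O$. By Lemma \ref{lem_U} and
$\partial_vY=0$, each derivative of $G(U/\epsilon)$ in $P\psi_\epsilon$ is
accompanied by a factor $O(U)$. The same is true in
$[P,\chi]\psi_\epsilon-f_\epsilon[G]$. On compact sets both expressions are
therefore bounded by $C(1+|U|/\epsilon)^{-1}$, so
\[
P(\chi\psi_\epsilon)=f_\epsilon[G]+O(\epsilon^{1/2}),\qquad
P((\chi-1)\psi_\epsilon)=f_\epsilon[G]+O(\epsilon^{1/2})
\quad\text{in }L^2_{\mathrm{loc}}(O).
\]
Let $\Sigma$ be a smooth spacelike Cauchy surface of $O$ strictly to the past of
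$X$. The points of the horizon in $O\cap\supp(\chi Y)$ lie in the causal future
of the base, so they do not lie on $\Sigma$. If $\supp\eta$ is small enough,
$\chi\psi_\epsilon$ therefore vanishes near the compact set $\Sigma\cap J^-(X)$.
The energy estimate on $J^+(\Sigma)\cap J^-(X)$ now shows that
$E^{\mathrm{ret}}f_\epsilon[G]-\chi\psi_\epsilon$ is $O(\epsilon^{1/2})$ in
$H^1$ on the interior of $X$. The same argument with the time direction reversed
applies to $E^{\mathrm{adv}}f_\epsilon[G]-(\chi-1)\psi_\epsilon$. Hence
$Ef_\epsilon[G]=\psi_\epsilon+O(\epsilon^{1/2})$ in $H^1$. After a partial
integration in $r$, the error contributes $O(\epsilon)$ to the pairing with
$\overline{f_\epsilon[G]}$. Rescaling $U$ in the main term we get
\begin{equation}\label{eq_localcomm}
\lim_{\epsilon\to0}iE(\overline{f_\epsilon[G]},f_\epsilon[G])
=2iA\|Y\|^2\int\overline{G}G'\,dx
=\frac{A}{\pi}\|Y\|^2\int\xi\,|\hat G(\xi)|^2d\xi.
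\end{equation}

Next we split $F=F_>+F_<$ by restricting $\hat F$ to $\xi>0$ and to $\xi<0$.
Partial integration shows that both parts satisfy the bounds required of $G$.
With the fixed test function $k:=2A\rho^{-2}\chi'\eta Y\partial_rU$ we have
\[
\vv(f_\epsilon[F_<])=\int_{-\infty}^0(-i\epsilon\xi)\,\hat F(\epsilon\xi)\,
\vv(ke^{-i\xi U})\frac{d\xi}{2\pi}.
\]
By Lemma \ref{lem_U} we have $-dU\notin\mathcal{N}^+$ on $\supp k$ when
$\supp\eta$ is small. The Hadamard condition then implies that this vector is
$O(\epsilon)$. For the same reason $\vv(\overline{f_\epsilon[F_>]})=O(\epsilon)$.
Because $\|\vv(f)\|^2-\|\vv(\overline f)\|^2=iE(\overline f,f)$, equation
(\ref{eq_localcomm}) for $G=F_>$ yields
\[
\lim_{\epsilon\to0}\|\vv(f_\epsilon[F])\|^2
=\frac{A}{\pi}\|Y\|^2\int_0^\infty\xi|\hat F(\xi)|^2d\xi
=-\frac{A}{\pi}\|Y\|^2\iint\frac{\overline{F(U)}F(U')}{(U-U'-i0)^2}dU\,dU'.
\]
It remains to substitute $U=\pm e^{-\kappa_\pm x}$ and to use the familiar
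identity
\[
-\frac{\kappa_\pm^2}{4\sinh^2\left(\frac{\kappa_\pm}{2}(x-x'\pm i0)\right)}
=\int n_\pm(\pm\sigma)e^{-i\sigma(x-x')}d\sigma.
\]
\end{proof*}

\begin{corollary}\label{cor_violate}
Let $O$ be a neighbourhood of a point of the Cauchy horizon. There are a packet
$f_s^-$ with base in $O$ and data $q_+$ and $Y_+=\Pi_mY_+$ such that
\begin{equation}\label{eq_violate}
\ell>\sqrt{\nu_+\nu_-}+\sqrt{\nu_+'\nu_-'}.
\end{equation}
None of these five numbers depends on $\chi_+$.
\end{corollary}
\begin{proof*}
Choose $\chi_-$ and a non-empty open set $\mathcal{U}\subset S^2$ with
$\supp\chi_-'\times\mathcal{U}\subset O$. Take $m$, $\sigma$ and $Y_-:=Y$ from
Theorem \ref{thm_reflect}, with $\|Y_-\|=1$. By density there is a smooth unit
vector $Y_+=\Pi_mY_+$ with
$|\langle Y_+,\beta(\sigma,L_\sigma)\Pi_mY_-\rangle|>\Theta$. Let
$q_\pm(x):=T^{-1/2}q_0(x/T)e^{-i\sigma_\pm x}$, where $q_0\in\Test(\R)$ has unit
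$L^2$ norm. As $T\to\infty$, the formulae of Propositions \ref{prop_comm} and
\ref{prop_scale} give
\[
\ell\to|\langle Y_+,w(\sigma,L_\sigma)\Pi_mY_-\rangle|,\qquad
\nu_\pm\to2A_\pm n_\pm(\pm\sigma_\pm),\qquad
\nu_\pm'\to2A_\pm n_\pm(\mp\sigma_\pm).
\]
The right-hand side of (\ref{eq_violate}) thus tends to
$2\sqrt{A_+A_-\sigma_+\sigma_-}\,\Theta$, and any large $T$ will do.
\end{proof*}

\subsection{The singularity at the Cauchy horizon}\label{ssec_main}

The idea that positivity can make regularity at two horizons impossible goes
back to Kay and Wald \cite{KW}. They used it to exclude stationary Hadamard
states on the Schwarzschild-de Sitter spacetime, and they obtained a related
result for Kerr from superradiance. The thermal occupation of modes was proposed
as a test for the smoothness of inner horizons in \cite{PRS}, where it was
checked for particular states. Corollary \ref{cor_violate} allows us to treat
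all states at once.

\begin{theorem}\label{thm_main}
Let $O$ be a horizon neighbourhood of any point of the Cauchy horizon, and let
$H$ be a Hadamard two-point distribution on $O$. There are a packet $f_s^-$ with
base in $O$ and a constant $c_0>0$ with the following property. If $\omega$ is a
state on a region $N\supset O\cap B$ which is Hadamard at the event horizon,
then the kernel $W:=\omega_2-H$ on $(O\cap B)^{\times2}$ satisfies
\begin{equation}\label{eq_excess}
W(\overline{f_s^-},f_s^-)\ge c_0\qquad\text{for all sufficiently large }s.
\end{equation}
Consequently:
\begin{enumerate}
\item $W$ has no continuous extension to $(O\cap\overline B)^{\times2}$. In
particular, $\omega_2$ does not agree on $O\cap B$ with any Hadamard two-point
distribution on $O$.
\item $\partial_V\partial_{V'}W$ is not a locally integrable function on
$(O\cap\overline B)^{\times2}$.
\item There are a compact set $X\subset O$ and constants $c,C>0$, independent of
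$\omega$, such that
\[
\sup\big\{|\partial_V\partial_{V'}W(x,x')|:\ x,x'\in X\cap B,\
\epsilon\le|V|,|V'|\le C\epsilon\big\}\ge c\,\epsilon^{-2}
\]
for all sufficiently small $\epsilon$, provided that $W$ is smooth on
$(O\cap B)^{\times2}$. This is the case when $\omega$ is Hadamard on $N$.
\end{enumerate}
\end{theorem}
\begin{proof*}
We take the data of Corollary \ref{cor_violate} and fix $c_0>0$ such that
\[
\ell>\sqrt{\nu_+(\nu_-+c_0)}+\sqrt{\nu_+'(\nu_-'+c_0)}.
\]
Given $\omega$, we choose $\chi_+$ so that the base of $f_s^+$ lies in $O_+$.
The commutators of $O$ and $B$ agree on $O\cap B$, so $W$ is symmetric and
$W(\overline{f_s^-},f_s^-)=W(f_s^-,\overline{f_s^-})$. Suppose that this real
number is less than $c_0$ along a sequence $s\to\infty$. We apply (\ref{eq_CS})
to $f_s^+$ and $f_s^-$ and pass to the limit with Propositions \ref{prop_comm}
and \ref{prop_scale}. The result contradicts the choice of $c_0$, which proves
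(\ref{eq_excess}).

If $W$ were continuous up to the horizon, the left-hand side of
(\ref{eq_excess}) would tend to zero by (\ref{eq_measure1}). This proves the
first item, because any two Hadamard two-point distributions on $O$ differ by a
smooth kernel. Equation (\ref{eq_measure1}) also shows that
\[
W(\overline{f_s^-},f_s^-)=\iint\overline{u_\epsilon(x)}\,u_\epsilon(x')\,
\partial_V\partial_{V'}W(x,x'),\qquad
u_\epsilon:=2A_-\chi_-'\,Y_-\,F(V/\epsilon),
\]
with the measure $dV\,dv\,d\Omega$ in each variable. The functions $u_\epsilon$
are uniformly bounded. They are supported in a fixed compact set, in a shell
where $|V|$ is comparable to $\epsilon$, and this shell has measure
$O(\epsilon)$. The last two items follow, after rescaling $\epsilon$ by a
constant.
\end{proof*}

Since $O$ may be arbitrarily small, the singularity is present at every point of
the Cauchy horizon. It persists if we ask for much less than the Hadamard
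condition. Let $\omega$ be a state on the Weyl algebra of $N$, which need not
have a two-point distribution. We call $\omega$ \emph{normal at} a horizon
neighbourhood $O$, with $O\cap B\subset N$, if its restriction to the Weyl
algebra of $O\cap B$ is given by a density matrix in the GNS-representation of a
quasi-free Hadamard state on $O$.\footnote{On relatively compact regions the
choice of the quasi-free Hadamard state is immaterial \cite{Verch}. We will not
need this fact.}

\begin{theorem}\label{thm_normal}
Let $O_+$ be a horizon neighbourhood of a sphere
$\{r=r_+,\ v_+=\mathrm{const}\}$ and let $O_-$ be a horizon neighbourhood of a
point of the Cauchy horizon. No state is normal at both $O_+$ and $O_-$.
\end{theorem}
\begin{proof*}
Suppose that $\omega$ is such a state, and let $H_\pm$ be the two-point
distributions of the quasi-free reference states. We choose packets with bases
in $O_\pm$ which satisfy (\ref{eq_violate}). For $x\in\R^4$ we set
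\[
f_s(x):=x_1\re f_s^++x_2\im f_s^++x_3\re f_s^-+x_4\im f_s^-.
\]
The forms $E(f_s(x),f_s(x'))$ are bounded as $s\to\infty$, by Proposition
\ref{prop_scale} and by Proposition \ref{prop_comm} applied to $f_s^+$ and to
its conjugate. Taking limits along a free ultrafilter on $s\in\mathbb{N}$ we
define
\[
\gamma(x,x'):=\lim E(f_s(x),f_s(x')),\qquad
\phi(x):=\lim\omega\big(e^{i\Phi(f_s(x))}\big).
\]
Positivity passes to the limit, so $\phi$ defines a state on the Weyl algebra of
$(\R^4,\gamma)$.

Let $x$ lie in the plane of the first two or of the last two coordinates, and
let $H$ be the corresponding $H_\pm$. For every test function $f'$ we have
$H(f',f_s(x))\to0$ and $H(f_s(x),f')\to0$, because $H$ is smooth after smearing
with $f'$. Computing matrix elements between coherent vectors we see that
\[
e^{i\Phi(f_s(x))}-e^{-H(f_s(x),f_s(x))/2}I\to0
\]
weakly in the reference representation. These operators are uniformly bounded,
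so normality gives $\phi(x)=\exp(-\frac12\lim H(f_s(x),f_s(x)))$.

In the GNS-representation of $\phi$ the unitary groups along the four coordinate
axes are therefore strongly continuous. The cyclic vector $\Psi$ lies in the
domains of their generators $\Phi_j$, and $\|\Phi_j\Psi\|^2$ is the limit of the
corresponding variance in $H_\pm$. Differentiating the Weyl relations gives
$\langle\Phi_j\Psi,\Phi_k\Psi\rangle-\langle\Phi_k\Psi,\Phi_j\Psi\rangle
=i\gamma_{jk}$. It follows that the vectors $(\Phi_1\pm i\Phi_2)\Psi$ have
squared norms $\nu_+,\nu_+'$ and that $(\Phi_3\pm i\Phi_4)\Psi$ have squared
norms $\nu_-,\nu_-'$. As in (\ref{eq_CS}) we obtain
$\ell\le\sqrt{\nu_+\nu_-}+\sqrt{\nu_+'\nu_-'}$, contrary to (\ref{eq_violate}).
\end{proof*}

\section{Conclusions}

For the free scalar field on a subextremal Kerr-Newman background with
$\Lambda\ge0$, regularity at the event horizon excludes regularity at every
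point of the Cauchy horizon. Classical forms of strong cosmic censorship can
only hold for generic data, since the zero solution is smooth. The quantum
statement has no exceptional states and no exceptional parameters. It comes from
the commutation relations in the interior, so no radiation sent in from outside
can remove the singularity.

Our lower bound concerns the point-split flux. We have not shown that its
coincidence limit, the coefficient $C$ of \cite{HWZ}, is non-zero, and the
numerical results suggest that it does vanish in special cases. Theorems
\ref{thm_main} and \ref{thm_normal} show that the state is singular in those
cases too. We have also kept the metric fixed, so the effect of the singularity
on the geometry remains a separate problem.

\appendix
\section{Results on the tortoise coordinate}\label{app_strip}

For $b\ge0$ let $z(r)$ be a primitive of $(r^2+b^2)/\Delta$ which is real on
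$(r_-,r_+)$. It maps this interval onto $\R$, with $z\to\mp\infty$ at $r_\pm$,
and it extends to the closed upper half-plane with the roots of $\Delta$
removed. We put $I_-:=(r_n,r_-)$ and $I_+:=(r_+,r_c)$, where $r_n:=-\infty$ and
$r_c:=\infty$ if $\Lambda=0$. The residues at $r_\pm$ show that
\[
\im z=-h_\pm\ \text{ on }I_\pm,\qquad
h_\pm:=\frac{\pi(r_\pm^2+b^2)}{|\Delta'(r_\pm)|}.
\]

\begin{lemma}\label{lem_strip}
Let $z_0:=z(ib)$ and $h_0:=-\im z_0$.
\begin{enumerate}
\item If $b>0$, then $0<h_0<\min(h_+,h_-)$. If $b=0$, then $h_0=h_-<h_+$.
\item The inverse function $r(z)$ extends from $\R$ to a bounded continuous map
of the strip $-h_0\le\im z\le0$ into the closed upper half-plane. It is
holomorphic except at $z_0$, which is the only point where $r=ib$.
\item Near $z_0$, $r-ib$ is a convergent power series in $(z-z_0)^{1/2}$ if
$b>0$, and in $(z-z_0)^{1/3}$ if $b=0$, with non-zero linear term. As
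$\re z\to\mp\infty$, $r-r_\pm$ and its derivatives decay exponentially.
\end{enumerate}
\end{lemma}
\begin{proof*}
We continue $r(z)$ downwards from the real axis by solving
$dr/dz=\Delta/(r^2+b^2)$ along vertical lines. The right-hand side is a
meromorphic vector field on the Riemann sphere whose only poles are $\pm ib$.
Its zeros are the roots of $\Delta$ and, if $\Lambda=0$, the point $\infty$. A
solution exists until it reaches a pole. When $\mp\re z$ is large, $r$ is an
analytic function of $e^{\pm\pi z/h_\pm}$. There the solution exists for all
$\im z$, it tends to $r_\pm$ exponentially, and it lies in $I_\pm$ when
$\im z=-h_\pm$. By compactness of the remaining range of $\re z$ there is a
smallest depth $h\in(0,\infty]$ at which some solution reaches a pole, and
$r(z)$ is holomorphic for $-h<\im z\le0$.

Suppose that $h>h_\pm$ for one of the signs. The line $\im z=-h_\pm$ is then
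mapped to a trajectory of the real vector field which meets $I_\pm$, so it stays
in $I_\pm$. At its other end it must tend to $r_\mp\notin\overline{I_\pm}$. This
is impossible, so $h\le\min(h_+,h_-)$.

As the depth increases, $r$ moves with velocity $-i\Delta/(r^2+b^2)$. On the
boundary of the upper half-plane this points inwards, except on $I_\pm$ and at
the zeros, and the zeros are never reached. A solution can therefore return to
the boundary only on $I_\pm$, at depth $h_\pm$. Hence $r(z)$ stays in the open
upper half-plane for $-h<\im z<0$, and it is finite at depth $h$. The pole which
is reached must be $ib$, and it is reached only at $z(ib)$. Thus $h=h_0$. The
expansion at $z_0$ follows by inverting $z(r)$, whose derivative has a simple
zero at $ib$ if $b>0$ and a double zero if $b=0$.

Finally, if $h_0=h_\pm$, then a horizontal half-line ending at $z_0$ is mapped
into $I_\pm$, so $ib\in\overline{I_\pm}$. This can only happen for $b=0$ and the
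lower sign. In that case $h_0=h_-$ does hold, because $0\in I_-$.
\end{proof*}

\section{Proof of Theorem \ref{thm_reflect}}\label{app_proof}

We will let $\sigma\to\infty$ in such a way that $K=\sigma(r^2+b^2)$ for a fixed
$b\ge0$. Then $\sigma_\pm>0$ and $\pi\sigma_\pm/\kappa_\pm=2\sigma h_\pm$, so
\begin{equation}\label{eq_Theta}
\Theta=(1+o(1))\left(e^{-2\sigma h_+}+e^{-2\sigma h_-}\right).
\end{equation}
Up to a constant phase, $R_\pm$ is $e^{-i\sigma z}$ times a function which is
analytic in $r$ at $r_\pm$ with value $1$. We continue both solutions to the
strip of Lemma \ref{lem_strip} and evaluate their Wronskian near $z_0$.

\subsection{The case $a=0$}

The computation in this case is a rigorous form of the Bessel function matching
which Motl and Neitzke \cite{MN} used for quasinormal frequencies. We take
$m=b=0$, $z=r_*$ and a non-zero axisymmetric $Y\in\Test(\mathcal{U})$. The
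operator $L_\sigma$ is now independent of $\sigma$. Fix one of its eigenvalues
$\lambda$. The functions $j_\pm:=rR_\pm/r_\pm$ solve
\[
\partial_z^2j+(\sigma^2-\mathcal{V})j=0,\qquad
\mathcal{V}:=\frac{\partial_z^2r}{r}+\frac{\Delta}{r^4}(\lambda+\mu^2r^2).
\]
By Lemma \ref{lem_strip} we have $|\mathcal{V}|\le C|z-z_0|^{-2}$ on the strip,
and $(z-z_0)^2\mathcal{V}\to-\frac29$ as $z\to z_0$. Set
$J_\pm(\zeta):=e^{i\sigma z_0}j_\pm(z_0+\zeta/\sigma)$ and
$\mathcal{V}_\sigma(\zeta):=\sigma^{-2}\mathcal{V}(z_0+\zeta/\sigma)$. Then
\[
|\beta(\sigma,\lambda)|=\tfrac12e^{-2\sigma h_-}|J_+J_-'-J_+'J_-|.
\]
For $\zeta\ge1$ we have the Volterra equation
\[
J_-(\zeta)=e^{-i\zeta}+\int_\zeta^\infty\sin(\zeta'-\zeta)\,
\mathcal{V}_\sigma(\zeta')J_-(\zeta')\,d\zeta',
\]
and there is a similar one for $J_+$ on $\zeta\le-1$. On these half-lines
$\mathcal{V}_\sigma\to-2/(9\zeta^2)$ in $L^1$, by dominated convergence. On the
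upper unit semicircle the convergence is uniform. Hence $J_\pm$ and $J_\pm'$
converge at $\zeta=1$. The limits come from the solutions of
$J''+(1+\frac{2}{9\zeta^2})J=0$ which are asymptotic to $e^{-i\zeta}$ along
$\arg\zeta=\pi$ and $\arg\zeta=0$, respectively. Up to phases these are
\[
\sqrt{\pi\zeta/2}\;H^{(1)}_{1/6}(e^{-i\pi}\zeta)\qquad\text{and}\qquad
\sqrt{\pi\zeta/2}\;H^{(2)}_{1/6}(\zeta).
\]
The continuation formula for Hankel functions (\cite{Olver}, Ch.~7),
\[
H^{(1)}_\nu(e^{-i\pi}\zeta)=2\cos(\pi\nu)H^{(1)}_\nu(\zeta)
+e^{-i\pi\nu}H^{(2)}_\nu(\zeta),
\]
shows that their Wronskian has modulus $4\cos\frac\pi6=2\sqrt3$. Since
$h_-<h_+$, equation (\ref{eq_Theta}) gives
\[
\lim_{\sigma\to\infty}|\beta(\sigma,\lambda)|/\Theta=\sqrt3
\]
for every eigenvalue $\lambda$. Expanding $Y$ in eigenfunctions and using
Fatou's lemma we find
$\liminf\|\beta(\sigma,L_\sigma)Y\|/\Theta\ge\sqrt3\,\|Y\|$. This proves the
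theorem for $a=0$.

\subsection{The case $a\ne0$}

We choose a point of $\mathcal{U}$ which lies neither on the axis nor on the
equator. Let $y:=\pm a\cos\theta$, with the sign for which the value $b$ of $y$
at this point is positive. Then $0<b<|a|$. We take $\sigma:=am/(a^2-b^2)$ with
$am\to\infty$, so that $K=\sigma(r^2+b^2)$. The modes that we will use are
concentrated along principal null geodesics.

For a polynomial $D$ define
\[
\mathcal{L}_D:=-\partial_yD\,\partial_y+\frac{\sigma^2(y^2-b^2)^2}{D}+\mu^2y^2.
\]
Then $L_\sigma=\mathcal{L}_{D_0}$, and the substitution $r=iy$ turns
(\ref{eq_radial}) into $\mathcal{L}_{D_1}R=\lambda R$, where
\[
D_0(y):=(a^2-y^2)\left(1+\tfrac\Lambda3y^2\right),\qquad
D_1(y):=\Delta(iy)=D_0(y)-2iMy+Q^2.
\]
Each of these operators has an approximate eigenvalue attached to the point
$y=b$. We will show that the two values differ and that $w$ is proportional to
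their difference.

\paragraph{Approximate eigenvalues.}
Let $x:=(y-b)/(y+b)$ and
$e_D:=(y+b)^{-1}\exp\left(-\sigma\int_b^y(y^2-b^2)D^{-1}dy\right)$. Direct
differentiation gives
\[
e_D^{-1}\mathcal{L}_D\,e_D=2b\sigma+4b\sigma\,x\partial_x
-\partial_xp\,\partial_x+u,
\]
where
\[
p:=\frac{4b^2D}{(y+b)^4},\qquad
u:=\frac{\partial_yD}{y+b}-\frac{2D}{(y+b)^2}+\mu^2y^2.
\]
These are rational functions of $x$ with no finite pole other than $x=1$. We
denote their Taylor coefficients at $x=0$ by $p_n$ and $u_n$. With primes
denoting $\partial_x$, we solve
\[
4bx\,k_1'=u_0-u,\qquad
4bx\,k_2'=\frac{p_1u_1+p_0u_2}{4b}+(pk_1')'+(u_0-u)k_1,\qquad k_1(0)=k_2(0)=0.
\]
Both right-hand sides vanish at $x=0$, the second because $k_1'(0)=-u_1/4b$ and
$k_1''(0)=-u_2/4b$. Thus $k_1$ and $k_2$ are holomorphic on
$\C\setminus[1,\infty)$. With $k_D:=1+k_1/\sigma+k_2/\sigma^2$ we obtain
\begin{equation}\label{eq_quasi}
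\mathcal{L}_D(e_Dk_D)=\left(\lambda_D+O(\sigma^{-2})\right)e_Dk_D,\qquad
\lambda_D:=2b\sigma+u_0+\frac{p_1u_1+p_0u_2}{4b\sigma},
\end{equation}
uniformly for $x$ in compact subsets of $\C\setminus[1,\infty)$.

Passing from $D_0$ to $D_1$ changes $u_0$ by $-Q^2/2b^2$. If $Q=0$, it changes
$p$ and $u$ by
\[
-\frac{iM}{2b}(1+x)(1-x)^3\qquad\text{and}\qquad\frac{iM}{b}\,x(1-x),
\]
respectively. The coefficients for $D_0$ are real, so in that case the real part
of $p_1u_1+p_0u_2$ changes by $-M^2/b^2-M^2/2b^2$. Therefore
\begin{equation}\label{eq_mismatch}
\re(\lambda_{D_1}-\lambda_{D_0})=
\begin{cases}
-\dfrac{Q^2}{2b^2}+O(\sigma^{-1})&\text{if }Q\ne0,\\[8pt]
-\dfrac{3M^2}{8b^3\sigma}&\text{if }Q=0.
\end{cases}
\end{equation}

\paragraph{The angular equation.}
Let $\eta_1(y)$ and $\eta_2(\varphi)$ be fixed non-negative cut-off functions
with small supports, equal to $1$ near the chosen point, and put
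\[
Y:=\eta_1\eta_2\,e_{D_0}k_{D_0}\,e^{im\varphi}\in\Test(\mathcal{U}).
\]
The projection $\Pi_m$ replaces $\eta_2$ by its mean, so $\|\Pi_mY\|=c\|Y\|$
with $c$ independent of $m$. As $D_0(b)>0$, the exponent in $e_{D_0}$ has a
non-degenerate maximum at $y=b$. The terms containing derivatives of $\eta_1$
are thus exponentially small, and (\ref{eq_quasi}) gives
$\|(L_\sigma-\lambda_{D_0})\Pi_mY\|\le C_0\sigma^{-2}\|\Pi_mY\|$. By the
spectral theorem, at least three quarters of $\|\Pi_mY\|^2$ comes from
eigenvalues with
\begin{equation}\label{eq_window}
|\lambda-\lambda_{D_0}|\le2C_0\sigma^{-2}.
\end{equation}
For such $\lambda$ we set $\delta:=\lambda_{D_1}-\lambda$. By (\ref{eq_quasi})
and (\ref{eq_mismatch}) we have $c/\sigma\le|\delta|\le C$ for large $\sigma$.
The estimates below are uniform in $\lambda$ subject to (\ref{eq_window}).

\paragraph{The radial equation.}
We work on the line $z=z_0+\tau$, $\tau\in\R$. Its image under $r(z)$ is bounded
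and has $\re y=\im r\ge0$, so $x$ stays in a compact subset of
$\C\setminus[1,\infty)$. On this line $e_{D_1}k_{D_1}=e^{-i\sigma\tau}G$, where
$G:=k_{D_1}/(y+b)$. For large $\sigma$, both $G$ and $1/G$ are holomorphic in
$r$ and uniformly bounded on a fixed neighbourhood of the closure of the image.
We may therefore write
\[
R_\pm=c_\pm e^{-i\sigma z}G\,g_\pm,
\]
where $g_\pm$ is analytic in $r$ at $r_\pm$ with value $1$, and where the
constants $|c_\pm|$ are bounded above and below. Equation (\ref{eq_radial}) is
regular at $r=ib$, so $g_-$ is bounded for $\tau\ge0$ and $g_+$ is bounded for
$\tau\le0$. By (\ref{eq_quasi}) they satisfy
\begin{equation}\label{eq_g}
\partial_\tau\left(e^{-2i\sigma\tau}\alpha\,\partial_\tau g\right)
=e^{-2i\sigma\tau}\gamma\,d\,g,\qquad
\alpha:=(r^2+b^2)G^2,\quad\gamma:=-\frac{\Delta G^2}{r^2+b^2},
\end{equation}
with a function $d=\delta+O(\sigma^{-2})$. Lemma \ref{lem_strip} gives,
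uniformly in $\sigma$,
\[
|\alpha^{-1}|\le C(1+|\tau|^{-1/2}),\qquad
|\partial_\tau\alpha^{-1}|\le C|\tau|^{-3/2},\qquad
|\gamma|\le C|\tau|^{-1/2}e^{-c|\tau|}.
\]

Because $g_-\to1$ and $\partial_\tau g_-\to0$ as $\tau\to\infty$, integrating
(\ref{eq_g}) twice yields
\[
g_-(\tau)=1+\int_\tau^\infty\Gamma(\tau,\tau')\,(\gamma\,d\,g_-)(\tau')\,d\tau',
\qquad
\Gamma(\tau,\tau'):=\int_\tau^{\tau'}\frac{e^{2i\sigma(\xi-\tau')}}{\alpha(\xi)}
\,d\xi
\]
for $\tau\ge0$. A partial integration shows that
$|\Gamma|\le C\sigma^{-1}(1+\tau^{-1/2})$. If we first split off the range
$\xi\le1/\sigma$, we also find $|\Gamma|\le C\sigma^{-1/2}$. The second bound
implies $\sup|g_-|\le2$ for large $\sigma$. We use it once more, and then the
geometric mean of the two bounds. Treating $g_+$ in the same way we arrive at
\begin{equation}\label{eq_gest}
g_\pm(0)=1+O(\sigma^{-1/2}),\qquad
|g_\pm(\tau)-1|\le C\sigma^{-3/4}(1+|\tau|^{-1/4})\quad\text{for }\mp\tau>0.
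\end{equation}

Now let $T_\pm:=\int_{\mp\tau>0}e^{-2i\sigma\tau}\gamma\,d\,g_\pm\,d\tau$.
Evaluating the Wronskian at $\tau=0$ with the help of (\ref{eq_g}) gives
\[
w=-c_+c_-e^{-2i\sigma z_0}\big(g_+(0)T_-+g_-(0)T_+\big).
\]
By (\ref{eq_gest}),
\[
T_\pm=\delta\int_{\mp\tau>0}e^{-2i\sigma\tau}\gamma\,d\tau
+O(|\delta|\sigma^{-3/4})+O(\sigma^{-2}).
\]
The strip lies above our line, so the expansion in Lemma \ref{lem_strip} is in
powers of $(\tau+i0)^{1/2}$. As $\Delta(ib)\ne0$, we get
\[
\gamma=\gamma_0\,(\tau+i0)^{-1/2}e^{-|\tau|}+\gamma_1,
\]
where the constant $|\gamma_0|$ is bounded above and below. On each half-line
$\gamma_1$ and $\partial_\tau\gamma_1$ are integrable, uniformly in $\sigma$, so
$\gamma_1$ contributes $O(\sigma^{-1})$ to the integrals. The first term gives
the same leading contribution on the two half-lines:
\[
\int_{\mp\tau>0}e^{-2i\sigma\tau}\gamma\,d\tau
=\gamma_0\,e^{-i\pi/4}\sqrt{\frac{\pi}{2\sigma}}+O(\sigma^{-1}).
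\]
Since $|\delta|\ge c/\sigma$, all the errors in $T_\pm$ are
$o(|\delta|\sigma^{-1/2})$. Hence
$|w|\ge c|\delta|\sigma^{-1/2}e^{-2\sigma h_0}$ for large $\sigma$, and so
\[
|\beta(\sigma,\lambda)|\ge c\,\sigma^{-5/2}e^{-2\sigma h_0}
\]
for all $\lambda$ which satisfy (\ref{eq_window}). It follows that
\[
\|\beta(\sigma,L_\sigma)\Pi_mY\|\ge c\,\sigma^{-5/2}e^{-2\sigma h_0}\|Y\|.
\]
By Lemma \ref{lem_strip} we have $h_0<\min(h_+,h_-)$. In view of
(\ref{eq_Theta}), the right-hand side exceeds $\Theta\|Y\|$ for large $\sigma$.
This proves the theorem for $a\ne0$.\hfill$\Box$

\end{document}
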